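\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\pt}{{\mathrm{pt}}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[An elementary proof of Graham's theorem]
{An elementary proof of Graham's theorem on the forgetful map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a scheme with an action of a connected reductive group $G$.
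Graham proved that, with rational coefficients, the Grothendieck group
of coherent sheaves on $X$ is the quotient of its $G$-equivariant
counterpart by the augmentation ideal of the representation ring.
His proof passes to Chow groups by means of the equivariant
Riemann-Roch theorem.  We give a short proof which stays within
Grothendieck groups and uses a single pushforward along the flag
variety.  It applies to every connected linear algebraic group.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a scheme with an action of a connected linear algebraic
group $G$.  Write $G(X)$ for the Grothendieck group of coherent sheaves
on $X$, and $G(G,X)$ for that of equivariant coherent sheaves.  The
latter is a module over the representation ring $R(G)$.  Discarding the
action defines a map $\For: G(G,X) \to G(X)$, which vanishes on
$I\,G(G,X)$, where $I$ is the kernel of the rank homomorphism
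$\rk: R(G) \to \Z$.  One would like to know whether this is the whole
kernel, and whether every class is in the image.

For reductive $G$ with $\pi_1(G)$ torsion-free, Merkurjev \cite{Mer:97}
answered both questions affirmatively.  Some hypothesis is needed: for
$\PGL(2)$ acting on $\Pro^1$, the image misses $[\cO(1)]$.  Graham
\cite[Theorem 1.1]{Gra:08} showed that over $\Q$ the condition on
$\pi_1(G)$ can be dropped.  His result is the reductive case of the
following statement.

\begin{thm} \label{t.main}
For any connected linear algebraic group $G$ and any $G$-scheme $X$,
the map
$$
\bigl( G(G,X)/I\,G(G,X) \bigr) \otimes \Q \longrightarrow G(X) \otimes \Q
$$
induced by $\For$ is bijective.  In particular, every class in
$G(X) \otimes \Q$ lifts to $G(G,X) \otimes \Q$.
\end{thm}

Graham deduces his theorem from the corresponding result of Brion
\cite{Bri:97} on Chow groups, using the equivariant Riemann-Roch
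isomorphism of \cite{EdGr:00} and a study of completions of modules
which are not finitely generated.  Krishna \cite{Kri:17} extends it to
the higher $K$-theory of smooth projective schemes by way of higher
Chow groups, and also observes that reductivity is inessential.
Merkurjev's argument rests on the freeness of the representation ring
of a maximal torus over $R(G)$ \cite{Ste:75}, a K\"unneth formula, and
a spectral sequence.

The proof given here uses none of these results, and makes no use of
roots or the Weyl group.  For a Borel subgroup $B$ the theorem is easy.
To pass from $B$ to $G$, we cut $G/B$ by hyperplanes to write the class
of a point as a rational combination of equivariant line bundles.
Integrating against this combination turns a $B$-equivariant class into
a $G$-equivariant one without changing the underlying class in
$G(X) \otimes \Q$.  This gives surjectivity at once.  It also gives the
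kernel, because the augmentation ideal of $R(B)$ is nilpotent modulo
$I$.

The ingredients have a history, although we prove each of them below.
The solvable case is contained in \cite{Mer:97}.  Pushing forward along
$G/B$ to split restriction is an idea of Atiyah \cite{Ati:68}, carried
over to algebraic $K$-theory by Thomason \cite[Theorem 1.13]{Tho:88}.
Weighting the pushforward by a lift of a multiple of a point is the
standard way of using Grothendieck's torsion index \cite{Gro:58,Tot:05},
and a related weighting in $K$-theory, by the Euler class of $G/B$,
occurs in \cite{EdGr:05}.  In topology, Matsunaga and Minami
\cite{MaMi:86} deduced surjectivity of the forgetful map for $G$ from
surjectivity for a maximal torus, assuming $\pi_1(G)$ torsion-free.
What this note adds is the observation, in Section \ref{s.proof}, that
the weighted pushforward and nilpotence already imply the whole
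theorem, so that no structure theorem for $G(B,X)$ in terms of $G(G,X)$
is required.

\medskip

{\em Conventions:} The ground field $k$ is algebraically closed, of any
characteristic.  Schemes are of finite type over $k$, and algebraic
groups are smooth and affine.  Groups act diagonally on products.  We
do not need the hypotheses of \cite{Gra:08} that the action be locally
linear and that $X$ embed equivariantly in a smooth scheme.  A
subscript $\Q$ denotes tensor product with $\Q$.

\section{Equivariant $K$-theory, Borel subgroups, and the flag variety}
\label{s.prelim}
This section treats solvable groups, and then constructs the map from
$B$-equivariant to $G$-equivariant classes.  Besides textbook facts on
algebraic groups \cite{Bor:91}, we use three basic properties of
equivariant sheaves, found in
\cite[Proposition 6.2, Theorems 2.7 and 4.1]{Tho:87}.  Let $H$ be an
algebraic group and $X$ an $H$-scheme.

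\begin{enumerate}
\item[(K1)] {\em Change of groups.}  For a closed subgroup
$H' \subset H$, restriction to $X \times \{eH'\}$ is an equivalence
from $H$-equivariant coherent sheaves on $X \times H/H'$ to
$H'$-equivariant coherent sheaves on $X$.  It identifies the pullback
$G(H,X) \to G(H, X \times H/H')$ with the restriction map
$\res: G(H,X) \to G(H',X)$.
\item[(K2)] {\em Localization.}  For an invariant closed subscheme
$Z \subset X$, the sequence
$G(H,Z) \to G(H,X) \to G(H,X \setminus Z) \to 0$ is exact.
\item[(K3)] {\em Homotopy invariance.}  If $H$ acts on $\A^1$ by affine
transformations, the pullback $G(H,X) \to G(H,X \times \A^1)$ is an
isomorphism.
\end{enumerate}

\begin{prop} \label{p.solvable}
Let $B$ be a connected solvable group, $J \subset R(B)$ the kernel of
the rank, and $X$ a $B$-scheme.  Then $\For: G(B,X) \to G(X)$ is
surjective with kernel $J\,G(B,X)$.
\end{prop}

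\begin{proof}
Write $B = T \ltimes U$, where $T \simeq {\mathbb G}_m^r$ and $U$ is
unipotent.  The group $U$ is filtered by closed subgroups $U_j$, normal
in $B$, with successive quotients ${\mathbb G}_a$
\cite[10.6, 10.9]{Bor:91}.  The groups $TU_j$, followed by the subtori
${\mathbb G}_m^{r-1}, {\mathbb G}_m^{r-2}, \ldots$ of $T$, form a chain
from $B$ down to $1$.  Let $H \supset H'$ be consecutive terms.  We
claim that the $R(B)$-linear map $\res: G(H,X) \to G(H',X)$ is an
isomorphism modulo $J$.  Since $J$ annihilates $G(X)$, the proposition
follows by composing these maps.

In the first part of the chain, $H/H' = U_j/U_{j+1} \simeq \A^1$, with
$U_j$ acting by translations and $T$ by scalars.  So $\res$ is an
isomorphism by (K1) and (K3).

In the second part, $H/H' = \A^1 \setminus \{0\}$, where $H$ acts
linearly on $\A^1$.  The weight of the coordinate $t$ on $\A^1$ extends
to a character $\chi$ of $B$.  Let $p: X \times \A^1 \to X$ be the
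projection and $\iota$ the zero section.  For each $H$-equivariant
coherent sheaf $\F$ on $X$ there is an exact sequence
$$
0 \to \chi \otimes p^*\F \stackrel{t}{\longrightarrow} p^*\F
\to \iota_*\F \to 0,
$$
so $\iota_* = (1-\chi)\,p^*$ on $G(H,X)$.  By (K1)--(K3), $\res$ is
surjective with kernel $(1-\chi)\,G(H,X)$.  As $1 - \chi \in J$, the
claim follows.
\end{proof}

From now on $G$ is a connected linear algebraic group, $B$ is a Borel
subgroup, and $J \subset R(B)$ is as above.  Let $Y = G/B$, with base
point $o = eB$.  Since $Y$ is smooth and projective, $G(Y)$ coincides
with the Grothendieck ring of vector bundles on $Y$.  Let $K(G,Y)$ be
the Grothendieck ring of equivariant vector bundles.

\begin{lemma} \label{l.point}
There is an element $\theta \in K(G,Y)_{\Q}$ whose image in $G(Y)_{\Q}$
is the class $[\cO_o]$ of the base point.
\end{lemma}

\begin{proof}
All closed points of $Y$ have the same class in $G(Y)$.  Indeed, any
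$g \in G(k)$ lies in some Borel subgroup $B'$ \cite[11.10]{Bor:91}.  By
Proposition \ref{p.solvable}, $G(Y)$ is generated by classes of
$B'$-equivariant sheaves, so $g$ acts trivially on $G(Y)$, and
$[\cO_{go}] = [\cO_o]$.

Embed $Y$ equivariantly in the projective space of a representation of
$G$ \cite[5.1, 6.8]{Bor:91}, and let $d \geq 1$ be its degree.  By
Bertini's theorem, $\dim Y$ general hyperplanes cut $Y$ transversally
in $d$ points.  Their Koszul complex shows that
$(1 - [\cO_Y(-1)])^{\dim Y} = d\,[\cO_o]$ in $G(Y)$.  The line bundle
$\cO_Y(-1)$ is equivariant, so we can take
\[
\theta = \frac{1}{d} \bigl( 1 - [\cO_Y(-1)] \bigr)^{\dim Y}. \qedhere
\]
\end{proof}

\begin{prop} \label{p.transfer}
For each $G$-scheme $X$ there is an $R(G)$-linear map
$s = s_X: G(B,X)_{\Q} \to G(G,X)_{\Q}$ with the following properties.
\begin{enumerate}
\item[(a)] $\For(s(y)) = \For(y)$ for all $y \in G(B,X)_{\Q}$.
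\item[(b)] $s(a \cdot \res x) \equiv \rk(a)\, x$ modulo
$I\,G(G,X)_{\Q}$, for all $a \in R(B)_{\Q}$ and $x \in G(G,X)_{\Q}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p$ and $q$ be the projections of $X \times Y$ to $X$ and $Y$.  By
(K1), a $B$-equivariant coherent sheaf $\F$ on $X = X \times \{o\}$
extends to a $G$-equivariant coherent sheaf $\widetilde{\F}$ on
$X \times Y$.  Write $y \mapsto \widetilde{y}$ for the resulting map of
Grothendieck groups, and set
$$
s(y) = p_*( q^*\theta \cdot \widetilde{y} \,),
$$
where $p_* = \sum (-1)^j R^j p_*$.  Each operation in this formula
commutes with tensoring by a representation of $G$, so $s$ is
$R(G)$-linear.

(a) The sheaf $\widetilde{\F}$ is flat over $Y$.  Indeed, by
equivariance, its base change along the faithfully flat map $G \to Y$
becomes the constant family $\F \boxtimes \cO_G$ on pulling back by the
automorphism $(z,g) \mapsto (gz,g)$ of $X \times G$.  Hence, if
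$\E_{\bullet}$ is a finite locally free resolution of $\cO_o$ on $Y$,
then $q^*\E_{\bullet} \otimes \widetilde{\F}$ is a resolution of
$i_*\F$, where $i$ is the inclusion of $X \times \{o\}$.
Nonequivariantly $\theta = \sum (-1)^j [\E_j]$, so
$$
\For(s[\F]) = p_* i_* [\F] = [\F] \quad \mbox{in } G(X)_{\Q}.
$$

(b) Applying (K1) to a point, we obtain from $a$ a class
$\widetilde{a} \in K(G,Y)_{\Q}$.  The extension of $a \cdot \res x$ to
$X \times Y$ is $q^*\widetilde{a} \cdot p^*x$, as one sees by
restricting to $X \times \{o\}$.  For a $G$-equivariant vector bundle
$\E$ on $Y$ and a $G$-equivariant coherent sheaf $\F$ on $X$, we have
$R^j p_*(q^*\E \otimes p^*\F) = H^j(Y,\E) \otimes_k \F$.  Therefore
$$
s_X(a \cdot \res x)
= p_* \bigl( q^*(\theta\, \widetilde{a}) \cdot p^*x \bigr)
= s_{\pt}(a) \cdot x.
$$
By (a) for a point, $s_{\pt}(a) \in R(G)_{\Q}$ has the same rank as
$a$.  This proves (b).
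\end{proof}

\section{Augmentation ideals} \label{s.ideals}
We need one fact comparing the ideals $I \subset R(G)$ and
$J \subset R(B)$.  It is well known for general subgroups
(cf.~\cite{Seg:68,EdGr:00}), and for a Borel subgroup it follows
directly from the characteristic polynomial.

\begin{lemma} \label{l.nilpotent}
There is an integer $m \geq 1$ such that $J^m \subset I\,R(B)$.
\end{lemma}

\begin{proof}
By the Lie-Kolchin theorem, $R(B)$ is the group ring of the character
group of $B$, which is also that of a maximal torus $T \subset B$.
Choose a closed embedding $G \subset \GL(V)$, and let
$\chi_1, \ldots, \chi_n$ be the composition factors of $V$ as a
$B$-module.  They embed $T$ in ${\mathbb G}_m^n$, so they generate the
character group.  Hence the elements $\chi_i - 1$ generate $J$.  Since
$\Lambda^j V$ has rank $\binom{n}{j}$, in the polynomial ring $R(B)[t]$
we have
$$
\prod_{i=1}^n (t - \chi_i)
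= \sum_{j=0}^n (-1)^j [\Lambda^j V] \, t^{n-j}
\equiv (t-1)^n \pmod{I\,R(B)[t]}.
$$
Setting $t = \chi_i$ gives $(\chi_i - 1)^n \in I\,R(B)$ for each $i$,
so $m = n^2$ will do.
\end{proof}

\section{Proof of Theorem \ref{t.main}} \label{s.proof}
Put $M = G(G,X)_{\Q}$ and $N = G(B,X)_{\Q}$, and let $s: N \to M$ be
the map of Proposition \ref{p.transfer}, with its properties (a) and
(b).  By Proposition \ref{p.solvable}, $\For: N \to G(X)_{\Q}$ is
surjective with kernel $JN$.  By (a) it factors through
$\For: M \to G(X)_{\Q}$, which is therefore surjective as well.

It remains to show that the kernel of the latter map lies in $IM$.  Let
$N_0 \subset N$ be the $R(B)$-submodule generated by $\res(M)$.  For
$y \in N$, property (a) shows that $y - \res s(y)$ is killed by $\For$,
so it lies in $JN$.  Thus $N = N_0 + JN$.  Substituting this equation
into itself repeatedly gives $N = N_0 + J^m N$ for every $m \geq 1$, so
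$N = N_0 + IN$ by Lemma \ref{l.nilpotent}.  Consequently
$$
JN \subset JN_0 + IN.
$$
The group $JN_0$ is generated by the elements $a \cdot \res x$ with
$a \in J$ and $x \in M$, so $s(JN_0) \subset IM$ by (b).  Also
$s(IN) \subset IM$, since $s$ is $R(G)$-linear.  Hence
$$
s(JN) \subset IM.
$$
Now suppose that $x \in M$ and $\For(x) = 0$.  Then $\res x \in JN$,
and (b) with $a = 1$ gives
$$
x \equiv s(\res x) \equiv 0 \pmod{IM}.
$$
The theorem is proved. \qed

\begin{remark} \label{r.denominator}
The proof exhibits the inverse of the isomorphism: lift a class to
$G(B,X)_{\Q}$ in any way, and apply $s$.  Moreover, the only division
took place in Lemma \ref{l.point}.  So the theorem holds with $\Z[1/d]$
in place of $\Q$, where $d$ is the degree of any equivariant embedding
of $G/B$ in the projective space of a representation.
\end{remark}

\begin{example}
Let $G = \PGL(2)$, so that $Y = \Pro^1$.  The tangent bundle $\cO(2)$
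is equivariant and embeds $Y$ as a conic.  If $u$ is its class, then
$d = 2$ and $\theta = \frac{1}{2}(1 - u^{-1})$.  By Remark
\ref{r.denominator}, inverting $2$ suffices for every $\PGL(2)$-scheme.
Take $X = \Pro^1$.  The $B$-equivariant sheaf $\cO_o$ extends to the
structure sheaf of the diagonal in $X \times Y$, so
$s[\cO_o] = \theta$, and $1 + \theta$ is an equivariant lift of
$[\cO(1)] = 1 + [\cO_o]$.  The denominator cannot be avoided: by (K1),
$G(G,\Pro^1) = R(B) = \Z[u,u^{-1}]$, and every element of this ring has
even degree on $\Pro^1$ (cf.~\cite[Example 4.1]{Gra:08}).
\end{example}

\end{document}
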